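# Planar subtrajectory clustering in near-linear time with a doubly logarithmic approximation ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subtrajectory clustering asks for the fewest simple center curves that cover a polygonal curve within Fréchet distance $\Delta$. The known algorithms lose a logarithmic factor in the number of centers and a factor of at least 4 in the radius, and they take cubic time in the worst case. For planar curves and centers of constant complexity, we obtain ratio $O(\log\log m)$, radius $(1+\varepsilon)\Delta$ and expected time $n\log^{O(1)}m$. Here $n$ is the number of vertices and $m$ is $n$ plus the arc length divided by $\Delta$. We also show that no constant ratio is possible for centers of general complexity unless P = NP, however much the radius is relaxed.

## 1. Introduction

Let $P$ be a polygonal curve with $n$ vertices and arc length $\Lambda$. A set of curves, called *centers*, is a *$\Delta$-cover* of $P$ if the subcurves of $P$ within Fréchet distance $\Delta$ of some center together cover the parameter interval of $P$. Let $\mathrm{opt}_\ell(P,\Delta)$ be the minimum size of a $\Delta$-cover whose centers have at most $\ell$ vertices each.

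Akitaya, Brüning, Chambers and Driemel [1] introduced this problem. The table gives the main algorithms, with $k=\mathrm{opt}_\ell(P,\Delta)$ and $m=\max\{4,\,n+\Lambda/\Delta\}$. Times are stated for constant $\ell$.

| Source | Centers | Radius | Time |
|---|---|---|---|
| Akitaya et al. [1] | $O(k\ell^2\log k\ell)$ | $19\Delta$ | $\tilde O(k(\Lambda/\Delta)^2+n\Lambda/\Delta)$ |
| Brüning, Conradi, Driemel [2] | $O(k\ell\log k\ell)$ | $11\Delta$ | $\tilde O(kn^3)$ |
| Brüning, Conradi, Driemel [2] | $O(k\ell\log k\ell)$ | $O(\Delta)$ | $nk^3\log^{O(1)}m$ |
| van der Hoog, van der Horst, Ophelders [3] | $O(k\log n)$ | $4\Delta$ | $\tilde O(kn^3)$ |
| Conradi, Driemel [4] | $O(k\log n)$ | $4\Delta$ | $\tilde O(\sqrt k\,n^{5/2})$ |
| **This paper (plane)** | $O(k\ell\log\log m)$ | $(1+\varepsilon)\Delta$ | $n\log^{O(1)}m$ |

The optimum $k$ can be linear in $n$.

**Theorem 1.** *Fix $\varepsilon\in(0,1]$. Given a planar polygonal curve $P$ and $\Delta>0$, a Las Vegas algorithm computes a $(1+\varepsilon)\Delta$-cover consisting of*
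$$O\big(k\log\min\{k+1,\ \log m\}\big)$$
*segments, where $k=\mathrm{opt}_2(P,\Delta)$. Its expected running time is $O(n\log^{c}m)$ for an absolute constant $c$.*

Splitting centers into edges gives $\mathrm{opt}_2\le(\ell-1)\,\mathrm{opt}_\ell$ for $\ell\ge2$, which yields the last row of the table. For constant $\ell$ and polynomially bounded $\Lambda/\Delta$, we get an $O(\log\log n)$-approximation in $\tilde O(n)$ time. This improves the ratio, the radius and the running time simultaneously.

Theorem 1 is restricted to the plane, whereas the earlier results hold in every fixed dimension. Also, the ratios in [3, 4] do not depend on $\ell$, and their running times do not depend on $\Lambda/\Delta$.

Our second result excludes a constant-factor bicriteria approximation for the general problem. NP-hardness was shown in [1], but to our knowledge this question was open.

**Theorem 2.** *For every constant $\alpha$ there is a constant $\ell$ such that, given a planar curve $P$ and an integer $k$, it is NP-hard to distinguish $\mathrm{opt}_\ell(P,0)\le k$ from $\mathrm{opt}_\ell(P,1)>\alpha k$.*

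**Outline.** We organize approximate segments, called tubes, into a directed graph in which each tube points to its halves. A vertex cut in this graph gives a cover, and fractional cuts can be rounded without loss. The difficulty is that rounding errors accumulate along paths of the graph, so a cover need not give a cut. Our main structural result, Lemma 4, shows that in the plane it gives a cut that is only a constant factor larger.

Cuts do not account for long centers that end close to a bend of $P$. We show that these cause only $k\log^{O(1)}m$ essentially different constraints, which random sampling satisfies at cost $O(k\log\log m)$.

The fractional solution is computed by the reweighting method of Clarkson and of Brönnimann and Goodrich [5], with implicitly stored weights as in [2].

**Conventions.** We use the real RAM with square roots. Logarithms are binary. Constants in Sections 2–6 may depend on $\varepsilon$.

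## 2. Tracks

Scale so that $\Delta=11/\varepsilon$, and translate so that $P$ starts at the origin. Implicitly subdivide each edge into the fewest equal pieces of length at most 1. Parametrize $P$ over $[0,m_0]$, with $m_0=O(m)$, so that the pieces correspond to unit intervals. "Vertex" always means an original vertex.

A parameter interval $J$ is *$r$-straight* if $P[J]$ is within Fréchet distance $r$ of a segment. Subintervals inherit this property.

A *frame* is one of the four coordinate systems obtained by rotating through multiples of $90^\circ$. A *track* $T$ consists of:

- a frame, and a line $L_T$ with slope in $[-1,1]$ in that frame;
- nondegenerate intervals $X_T\subset\mathbb R$ and $J_T\subseteq[0,m_0]$ with integer endpoints;
- an increasing homeomorphism $\varphi_T:X_T\to J_T$ such that
$$\|(x,L_T(x))-P(\varphi_T(x))\|\le\Delta+8\qquad\text{for all }x\in X_T.\tag{1}$$

**Lemma 3.** *In $O(n\log m)$ time we can compute $O(n)$ tracks such that:*

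(a) *every $(\Delta+1)$-straight interval with integer endpoints lies in some $J_T$;*

(b) *every parameter lies in $O(1)$ of the intervals $J_T$.*

*Each $\varphi_T$ and its inverse can be evaluated in $O(\log n)$ time.*

**Proof.** The *$r$-test* on $J$ tries the $O(1)$ nondegenerate segments with integer endpoints within distance $r+2$ of the respective ends of $P[J]$. It accepts if one of them is within Fréchet distance $r+2$ of $P[J]$. It accepts all $r$-straight intervals and only $(r+2)$-straight ones. Its running time is linear in the complexity of $P[J]$ [6]. Call the test *narrow* for $r=\Delta+1$ and *wide* for $r=\Delta+5$.

*Construction.* Start with $s_1=t_0=0$. We maintain that the narrow test, and hence the wide test, accepts $B_g=[s_g,t_{g-1}+1]$. For $g=1,2,\dots$ do the following.

1. Find an integer $t_g>t_{g-1}$ such that the wide test accepts $[s_g,t_g]$ and either $t_g=m_0$ or it rejects $[s_g,t_g+1]$. Stop if $t_g=m_0$.
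2. Find an integer $s_{g+1}\in(s_g,t_g]$ such that the narrow test accepts $[s_{g+1},t_g+1]$ and rejects $[s_{g+1}-1,t_g+1]$.

Step 2 is possible because the narrow test rejects $[s_g,t_g+1]$ and accepts $[t_g,t_g+1]$. Binary search finds adjacent accepted and rejected values even if the test is not monotone. In Step 1 we first double the number of vertices until a rejection occurs or $P$ ends, as in [7]. If $[s_g,t_g]$ contains $n_g$ vertices, round $g$ takes $O((n_g+1)\log m)$ time.

Each interval $[s_g,t_g]$ becomes a track, using its accepted segment. The test gives a monotone placement of the vertices on the segment with error at most $\Delta+7$. Move these positions by at most 1 to make them strictly increasing, and interpolate linearly. This gives (1).

*Proof of (a).* Given such an interval $[s,t]$, take the last $g$ with $s_g\le s$. If $t>t_g$, then $[s,t]$ contains $[s_{g+1}-1,t_g+1]$, which the narrow test rejected. This is impossible.

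*Proof of (b).* If $t$ lies in $N+1$ track intervals, it lies in at least $N$ of the $B_g$. Put $r=\Delta+3$. For each such $B_g$ choose a segment within Fréchet distance $r$ of $P[B_g]$. Let $v_g$ be its unit direction (arbitrary if it is a point), and let $o_g$ be a point on it matched to $t$. The point $o_g$ splits the segment into a first and a second part.

By symmetry, assume that in at least half of the segments the first part is at least as long as the second, and discard the others. Let $g^*$ be the last remaining index and $\lambda$ the length of its first part.

Every remaining $B_g$ ends inside $B_{g^*}$, so its second part has length at most $\lambda+4r$. It also contains $[s_{g^*},t]$, so some nonnegative multiple of $v_g$ is within $4r$ of $\lambda v_{g^*}$. Hence $\|v_g-v_{g^*}\|=O(1/(\lambda+1))$. All $o_g$ lie within $r$ of $P(t)$. If $N$ exceeds a suitable constant, there are therefore $g<g'$ with
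$$\|o_g-o_{g'}\|\le1,\qquad\|v_g-v_{g'}\|\le1/(\lambda+4r).$$
Extend the first part of segment $g$ by the length of the second part of segment $g'$. The result shows that $B_g\cup B_{g'}$ is $(r+2)$-straight. But this union contains $[s_g,t_g+1]$, which the wide test rejected. This proves (b).

Every track except possibly the last contains a vertex, since otherwise $P[s_g,t_g+1]$ would be a segment. Thus (b) gives $\sum_g(n_g+1)=O(n)$. ∎

Fix an integer $h=\Theta(\log m)$, $h\ge2$, such that $2^h$ exceeds $n$ and the length of every $X_T$.

## 3. Tubes and the cut lemma

We work in one frame. The four frames give four disjoint copies of everything in this section.

A *dyadic interval of level* $i\ge0$ has the form $I=[a2^i,(a+1)2^i]$ with $a\in\mathbb Z$. Those of level 0 are the *unit intervals*. For $p,q\in\mathbb Z$, the *tube* $(I,p,q)$ over $I$ has level $i$ and consists of the lines $L$ with
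$$\lfloor2^i\operatorname{slope}(L)\rfloor=p,\qquad\lfloor L(\min I)\rfloor=q.$$
Write $w(L,I)$ for the tube over $I$ containing $L$. Two lines in the same tube satisfy
$$|L(x)-L'(x)|\le1+|x-\min I|/2^i.\tag{2}$$

The *children* of a tube over $I$ are the tubes over the halves of $I$ that share a line with it. Each tube has $O(1)$ children and $O(1)$ parents. Similar hierarchies appear in fast approximate Radon transforms [8].

A *path from $w$* starts at $w$ and passes to children until it reaches level 0. Let $Z$ be a set of tubes.

- $Z$ *blocks* $w$ if it meets every path from $w$.
- $Z$ *generates* $(L,I)$ if every unit interval of $I$ lies in a dyadic $I'\subseteq I$ with $w(L,I')\in Z$.

If $Z$ blocks $w(L,I)$, then it generates $(L,I)$. The converse fails because a path can drift away from $L$.

**Lemma 4 (cut lemma).** *Let $Z$ be a finite set of tubes.*

(a) *There is a set $Z^*$ of $O(|Z|)$ tubes that blocks $w(L,I)$ whenever $Z$ generates $(L,I)$.*

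(b) *$Z$ blocks $O(|Z|)$ tubes on each level.*

**Proof.** Let $x$ be an integer. Say that a tube $z=(I_z,p,q)\in Z$ of level $i$ *guards* $(L,x)$ if

- $[x,x+1]\subseteq I_z$,
- $\lfloor2^i\operatorname{slope}(L)\rfloor=p$, and
- $|\lfloor L(x)\rfloor-\lfloor L'(x)\rfloor|\le2$ for some $L'\in z$.

The lines that $z$ guards at some $x$ lie in $O(1)$ tubes over $I_z$.

Let $G_I$ be the set of lines $L$ such that, for every unit interval $[x,x+1]\subseteq I$, some $z\in Z$ with $I_z\subseteq I$ guards $(L,x)$. Call a tube over $I$ *full* if it is contained in $G_I$. All lines of a level-$i$ tube have the same value of $\lfloor2^j\operatorname{slope}\rfloor$ for each $j\le i$. Together with (2), this shows that $w(L,I)$ is full whenever $Z$ generates $(L,I)$.

Let $Z^*$ consist of the full tubes that have level 0 or have a child that is not full. It blocks every full tube. We must bound its size.

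*Step 1: the sets $G_I$ change little in total.* Let $\mu$ be Lebesgue measure on (slope, intercept) pairs. A level-$i$ tube has measure $2^{-i}$. Define
$$V_i=\sum_I2^i\mu(G_I),\qquad a_i=\sum_{I,I'}2^{i-1}\mu(G_I\setminus G_{I'}),\qquad b_i=\sum_{I,I'}2^{i-1}\mu(G_{I'}\setminus G_I),$$
where $I$ ranges over level $i$ and $I'$ over the two halves of $I$.

A line in $G_I\setminus G_{I'}$ is guarded somewhere by a tube over $I$ itself, and so is a line in $G_I$ when $I$ has level 0. Therefore $V_0+\sum_ia_i=O(|Z|)$. Since $V_i-V_{i-1}=a_i-b_i$ and $V_i\ge0$, we obtain
$$V_i=O(|Z|)\ \text{ for all }i,\qquad\sum_i(a_i+b_i)=O(|Z|).\tag{3}$$
Blocked tubes are full, and each full tube of level $i$ contributes 1 to $V_i$. This proves (b).

*Step 2: each tube of $Z^*$ accounts for a constant amount of change.* Call a tube $w$ of level $i$ over $I$ *near* if some line of $w$ is guarded somewhere by a tube of $Z$ over $I$ or over a half of $I$. There are $O(|Z|)$ near tubes.

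Let $w=(I,p,q)\in Z^*$ have level $i$ and not be near. Then $i\ge2$, and $w\subseteq G_Q$ for each of the four quarters $Q$ of $I$. On the lines with $\lfloor2^i\operatorname{slope}(L)\rfloor=p$, use the coordinates
$$s=2^i\operatorname{slope}(L)-p\in[0,1),\qquad y=L(\min I)-q.$$
Then $w=[0,1)^2$ and $d\mu=2^{-i}\,ds\,dy$. With $\xi=(x-\min I)/2^i$ we have $L(x)=q+p\xi+y+s\xi$.

Fix $x$ and a quarter $Q$. Among these lines, whether $(L,x)$ has a guard with $I_z\subseteq Q$ depends only on $\lfloor L(x)\rfloor$. Hence the complement of $G_Q$ is a union of strips
$$\{(s,y):\ 0\le s<1,\ \eta\le y+s\xi<\eta+1\},$$
one for each unguarded pair $(x,\lfloor L(x)\rfloor)$ with $[x,x+1]\subseteq Q$. Call these the *$Q$-strips*. Each misses the square $w$, so it lies entirely above it or entirely below it.

Some child of $w$, over a half $I'$, is not full. It contains a line $L'$ such that some $(L',x)$, with $[x,x+1]\subseteq I'$, has no guard with $I_z\subseteq I'$. Let $Q$ be the quarter containing $[x,x+1]$. Since $\lfloor2^{i-1}\operatorname{slope}(L')\rfloor=\lfloor p/2\rfloor$, the pair $(x,\lfloor L'(x)\rfloor)$ defines a $Q$-strip. By (2), this strip lies within $O(1)$ of the square. Assume it lies above; the other case is symmetric.

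Let $\tilde Q$ be the quarter two places away from $Q$. Let $f(s)$ and $\tilde f(s)$ be the lower envelopes of the $Q$-strips and of the $\tilde Q$-strips above the square. Such strips exist because $Z$ is finite. Both functions are continuous and piecewise linear, and $f=O(1)$. Their slopes are $-\xi$ for $x$ in the respective quarter. So $f-\tilde f$ is monotone, with slope at least $1/4$ in absolute value.

Strips have height 1. Thus, for each $s$, the interval of length $\min\{1,|f-\tilde f|\}$ starting at $\min\{f,\tilde f\}$ lies in exactly one of $G_Q$ and $G_{\tilde Q}$. Within $O(1)$ of the square, $G_Q\triangle G_{\tilde Q}$ therefore has measure at least
$$2^{-i}\int_0^1\min\{1,|f-\tilde f|\}\,ds\ \ge\ 2^{-i}/16.$$

For fixed $I$, each line is counted in this way for $O(1)$ tubes $w$. So the number of such tubes over $I$ is $O\big(2^i\sum_{Q,\tilde Q}\mu(G_Q\triangle G_{\tilde Q})\big)$. By the triangle inequality for symmetric differences, this is at most a constant times the contribution of $I$ to $a_i+b_i$ plus the contributions of its halves to $a_{i-1}+b_{i-1}$. Summing over $I$ and applying (3) proves (a). ∎

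## 4. Candidate centers

From now on the algorithm uses only levels at most $h$.

A *stick* of level $i$ is a pair $(w,s)$, where $w=(I,p,q)$ is a level-$i$ tube and $s\in[\min I,\max I)$ is an integer. Its *range* is $[s,s+2^i]$. Its *segment* is the part, over this range, of the line of slope $p2^{-i}$ through $(\min I,q)$, directed from left to right. We identify the tube $w$ with the stick $(w,\min I)$.

The stick *follows* a line $L$ in its frame if $L\in w$. If it follows $L_T$ in the frame of $T$ and its range lies in $X_T$, we say that it *covers* the parameters $\varphi_T([s,s+2^i])$ *via* $T$. By (1) and (2), its segment is then within Fréchet distance
$$\Delta+8+3=(1+\varepsilon)\Delta$$
of that subcurve. It therefore suffices to cover all parameters by few sticks.

**Lemma 5.** *Some set $\mathcal O$ of $O(k)$ sticks covers all parameters.*

**Proof.** Take a segment $\sigma$ of an optimal cover and a subcurve within Fréchet distance $\Delta$ of $\sigma$. Enlarge its parameter interval by at most 1 at each end to a nondegenerate interval with integer endpoints. This interval is $(\Delta+1)$-straight, so it lies in some $J_T$. Round its preimage under $\varphi_T$ outward to an integer interval $[x_1,x_2]$.

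Two sticks of level $\lfloor\log(x_2-x_1)\rfloor$ that follow $L_T$ have ranges with union $[x_1,x_2]$. The points of $L_T$ over $x_1$ and $x_2$ lie within $O(1)$ of the ends of $\sigma$. Given $\sigma$, this leaves $O(1)$ possibilities for the frame, for $x_1,x_2$, and for the two sticks. ∎

For each track $T$, partition $X_T$ into the maximal dyadic intervals $I\subseteq X_T$ that have level 0 or have distance at least $|I|$ from both ends of $X_T$. Call $A=(T,I)$ an *atom*, give it the level of $I$, and write $J_A=\varphi_T(I)$. By maximality, every point of a level-$j$ atom is within $4\cdot2^j$ of an end of $X_T$. So there are $O(nh)$ atoms in total.

*Keep* an atom $A$ unless $J_A$ is contained in the union of the $J_{A'}$ over all atoms $A'$ of higher level. The kept atoms can be found in time $nh^{O(1)}$ by sorting. They cover all parameters, since a highest-level atom containing a given parameter is kept.

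**Lemma 6.** *There is a constant $\Gamma\ge1$ such that, for every kept atom $A$ of level $j$ and every track $T'$, the interval $\varphi_{T'}^{-1}(J_A\cap J_{T'})$ lies within $\Gamma2^j$ of one end of $X_{T'}$.*

**Proof.** Assume the interval is nonempty. By (1), $P[J_A]$ has diameter $O(2^j)$, so the interval has length $O(2^j)$. Choose $t\in J_A$ that lies in no atom of higher level. If $t\in J_{T'}$, then $\varphi_{T'}^{-1}(t)$ is within $4\cdot2^j$ of an end of $X_{T'}$. Otherwise $J_A$ contains an end of $J_{T'}$. ∎

A level-$i$ stick is *long* for a kept level-$j$ atom if $2^i\ge2\Gamma2^j$, and *short* otherwise. Write $J_A=[t^-,t^+]$. By Lemma 6, an interval covered by a long stick is never contained in $J_A$. Hence:
$$\text{a long stick that covers }t\in J_A\text{ covers }[t^-,t]\text{ or }[t,t^+]\text{ via the same track.}\tag{4}$$

**Lemma 7.** *Fix a stick $c$ of level $i$. Consider all kept atoms $A=(T,I)$ and all $t\in J_A$ that $c$ covers via some track. Let $j$ be the level of $A$, and let $x=\varphi_T^{-1}(t)$.*

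(a) *Among the cases where $c$ is short for $A$, only $O(1)$ tubes $w(L_T,I')$ occur with $x\in I'\subseteq I$ and $I'$ of level $\min\{i,j\}$.*

(b) *Among the cases where $c$ is long for $A$ and $t$ is an end of the interval that $c$ covers, only $O(1)$ tubes $w(L_T,I)$ occur for each $j$. Moreover, $(x,L_T(x))$ is within $O(1)$ of an end of the segment of $c$.*

**Proof.** Put $g=\min\{i,j\}$. We claim that $L_T$ makes an angle $O(2^{-g})$ with the line of $c$. This is trivial for $j=0$, so let $j>0$.

Let $J$ be the interval that $c$ covers. Over $\varphi_T^{-1}(J\cap J_T)$, the line $L_T$ stays within $O(1)$ of the segment of $c$. If $J\subseteq J_T$, this interval has length at least $2^i/\sqrt2-O(1)$. Otherwise it extends from $x$ to an end of $X_T$, so it has length at least $2^j$. The claim follows.

In case (a), $i-O(1)\le g\le i$. So $L_T$ passes within $O(1)$ of an end of the segment of $c$, and $(x,L_T(x))$ is within $O(2^g)$ of that end. In case (b), $g=j$, and (1) puts $(x,L_T(x))$ within $O(1)$ of an end.

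In both cases, fix the frame and $g$. There are $O(1)$ choices for the level-$g$ interval containing $x$. The slope of $L_T$, which lies in $[-1,1]$, is determined up to $O(2^{-g})$. Its height over that interval is determined up to $O(1)$. This leaves $O(1)$ tubes. ∎

Let $Z$ consist of the tubes of Lemma 7(a), over all $c\in\mathcal O$. Apply Lemma 4(a) in each frame, and put
$$\mathcal O^*=\mathcal O\cup Z\cup Z^*.$$
Then $|\mathcal O^*|=O(k)$. This set is used only in the analysis.

## 5. A fractional solution

We assign nonnegative weights $\omega$ to sticks. Let $D(w)$ be the minimum weight of a path from the tube $w$.

Fix a kept atom $A=(T,I)$ with $J_A=[t^-,t^+]$. For a dyadic $I'\subseteq I$, define the *chain*
$$C(A,I')=\{w(L_T,I''):\ I'\subsetneq I''\subseteq I,\ I''\text{ dyadic}\}.$$
For $u,v\in J_A$, let $M(u,v)$ be the union of the unit intervals of $I$ that meet $\varphi_T^{-1}((u,v))$. It is empty if $u\ge v$. Its *blocks* are its $O(h)$ maximal dyadic subintervals.

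A *$\tau$-certificate* for $A$ is a pair $u,v\in J_A$ with the following properties.

- **(C1)** Either $u=t^-$, or for some track $T'$ the long sticks covering $[t^-,u]$ via $T'$ have total weight at least $\tau$. The symmetric condition holds for $[v,t^+]$. Call these at most two sets of sticks the *end sets* of $A$.
- **(C2)** Every block $I'$ of $M(u,v)$ satisfies $\omega(C(A,I'))+D(w(L_T,I'))\ge\tau$.

Since $D(w)\le\omega(w)+D(w')$ for each child $w'$ of $w$, the inequality in (C2) then holds for every dyadic $I'\subseteq M(u,v)$. Certificates remain valid when weights increase.

**Lemma 8.** *In time $nh^{O(1)}$ we can compute an integer $K=O(k)$, a number $\tau>0$, weights of total $O(K\tau)$, and a $\tau$-certificate for every kept atom.*

**Proof.** Weights start at zero. To *update* a set of sticks is to replace $\omega$ by $2\omega+1$ on that set.

For each tube we maintain a label $\delta(w)$. It equals $\omega(w)+\min_{w'}\delta(w')$, rounded down to zero or to a power of $1+1/h$. The minimum is over the children of $w$ and is zero at level 0. Then $\delta\le D$. Repeatedly moving to a child of minimum label gives a path from $w$ of weight at most $(1+1/h)^{h+1}\delta(w)\le4\delta(w)$.

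*An attempt to certify $A$.* Take the largest $u$ and the smallest $v$ satisfying (C1). Check (C2) with $\delta$ in place of $D$. If it holds, we have a certificate. If it fails for a block $I'$, update the set $H$ consisting of:

- the long sticks that, via some track, cover $t^-$ and a point of $(u,t^+]$;
- the long sticks that, via some track, cover $t^+$ and a point of $[t^-,v)$;
- the chain $C(A,I')$ and the minimum-label path from $w(L_T,I')$.

By the choice of $u$ and $v$, each track contributes weight less than $\tau$ to each of the first two parts. By Lemma 3(b), only $O(1)$ tracks contribute. The third part has weight less than $4\tau$. Thus $\omega(H)=O(\tau)$ and $|H|=O(2^h)$.

*The set $H$ meets $\mathcal O^*$.* Suppose that $H$ misses $\mathcal O\cup Z$. Let $U$ be a unit interval of $I'$. Choose $x$ in its interior with $\varphi_T(x)\in(u,v)$. Some $c\in\mathcal O$ covers $\varphi_T(x)$, and by (4) it must be short. By the definition of $Z$, there is a dyadic $I''$ with $U\subseteq I''\subseteq I$ and $w(L_T,I'')\in Z$. Since $Z$ misses the chain, $I''\subseteq I'$. So $Z$ generates $(L_T,I')$, and $Z^*$ meets the path in $H$.

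*Phases.* Given a guess $K$, run phases $f=0,1,\dots$ with $\tau=2^{h+f}$. A phase goes through the kept atoms and repeats the attempt on each one until it succeeds. If all atoms are certified, stop. If the phase reaches $2K$ updates, abandon it and start the next phase, keeping the weights.

An update adds $\omega(H)+|H|=O(\tau)$ to the total weight. Since $\tau$ doubles between phases, the total is always $O(K\tau)$.

Suppose $K\ge|\mathcal O^*|$ and $f$ phases have been abandoned. Then some element of $\mathcal O^*$ has been updated at least $2f$ times, so
$$4^f-1\le O(K2^{h+f}).$$
For $K=O(n)$ this gives $f=O(h)$. Try $K=1,2,4,\dots$, each time starting from zero weights and imposing this limit on the number of phases. We succeed with $K=O(k)=O(n)$. In total there are $nh^{O(1)}$ attempts, and all weights are at most $2^{O(h)}$.

*Implementation.* A *run* is a set of sticks with a common tube and consecutive values of $s$. The sticks of one level that cover a given interval via a given track form at most two runs. So every set above is a union of $O(h)$ runs, which we may merge to make them disjoint.

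For each tube that is touched, store its sticks in a lazily built segment tree of depth at most $h$. This supports sums and updates on runs, and sampling by weight, in time $h^{O(1)}$. We find $u$ and $v$ by binary search over integer coordinates in the $O(1)$ relevant tracks. Hence an attempt takes time $h^{O(1)}$, apart from maintaining labels.

We store only positive labels. A tube has a positive label exactly when the tubes of positive weight block it. After $N$ updates there are $O(Nh)$ tubes of positive weight. By Lemma 4(b), there are $O(Nh^2)$ positive labels. Each label increases $O(h^2)$ times, and each increase triggers a recomputation at $O(1)$ parents. The total time is $nh^{O(1)}$. ∎

## 6. Rounding

Fix the output of Lemma 8, and put $K'=K\log\min\{K+1,h\}$.

Two sticks are *variants* of each other if they have the same frame and range and their segments are everywhere within vertical distance $\kappa$. Here $\kappa$ is a sufficiently large absolute constant. Each stick has $O(1)$ variants.

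A *box* is specified by a frame, a line $L$, a side (left or right), a range of levels $[i_1,i_2]$, and an interval $Y$ with integer endpoints and length at most $2^{i_1}$. It consists of the sticks that follow $L$, have level in $[i_1,i_2]$, and have the specified end of their range in $Y$. A box involves at most two tubes on each level.

**Lemma 9.** *Given $Kh^{O(1)}$ boxes and chains, each of weight $\Omega(\tau)$, we can find $O(K')$ sticks meeting all of them in expected time $nh^{O(1)}$.*

**Proof.** Each set has an $\Omega(1/K)$ fraction of the total weight. Draw $CK'$ sticks independently by weight, for a large constant $C$.

If $h\le K$, each set is missed with probability $h^{-\Omega(C)}$. The expected number of missed sets is then at most $K/2$.

If $h>K$, we use the net theorem [9]: in a set system of constant VC-dimension, $O(r\log r)$ independent samples meet all sets of probability at least $1/r$, with probability at least $1/2$. To see that it applies, represent a stick in a given frame by the vector
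$$(i,\ s,\ s+2^i,\ \min I,\ p2^{-i},\ (p+1)2^{-i},\ q).$$
Every box and every chain is defined by $O(1)$ linear inequalities in these coordinates, so the VC-dimension is constant.

In either case at most $K$ sets are missed with probability at least $1/2$. Repeat until this happens, and add one stick from each missed set. ∎

### Step 1: end sets

Consider an end set $S$, defined via a track $T'$ with $X_{T'}=[a,b]$. Let $X\subseteq[a,b]$ be the preimage of the interval its sticks must cover. Let $i_1$ be the lowest long level, and let $i_2=\lfloor\log(b-a)\rfloor$. By Lemma 6, $X$ lies within $2^{i_1-1}$ of an end of $[a,b]$, say $b$.

A stick that follows $L_{T'}$ and has level $i\in[i_1,i_2]$ then belongs to $S$ exactly when the right end of its range lies in
$$[\max\{\max X,\ a+2^i\},\ b].$$
For $i<i_2$ we have $a+2^i\le b-2^i\le\max X$. So $S$ is the union of at most two boxes, one for level $i_2$ and one for the lower levels. Select one of weight at least $\tau/2$.

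We now reduce the selected boxes to $O(Kh^3)$ representatives.

For each selected box, choose a weighted median level $i^\circ$. Its *lower part* (levels at most $i^\circ$) and its *upper part* (levels at least $i^\circ$) each have weight at least $\tau/4$. Choose a tube $w^*$ whose sticks contribute at least $\tau/(8(h+1))$ to the upper part. Group the boxes by their side, lowest level, $i^\circ$ and $w^*$.

Let $W(w^*)$ be the total weight of all sticks with tube $w^*$. In one group, at most $8(h+1)W(w^*)/\tau$ of the intervals $Y$ can be pairwise disjoint. The greedy algorithm therefore pierces all of them with at most that many integer points. Each tube occurs in $O(h^2)$ groups, so there are $O(Kh^3)$ piercing points in total.

Split each $Y$ at one of its piercing points into two closed intervals. Restrict the lower part of the box to whichever of the two gives larger weight. This *reduced box* has weight at least $\tau/8$. Among reduced boxes with the same group, piercing point and direction, the intervals are nested. Take one with the shortest interval as their representative.

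Apply Lemma 9 to the representatives, and let $R_1$ be the resulting sticks together with all their variants. Then $|R_1|=O(K')$.

We claim that $R_1$ meets every selected box. Let $c$ be a chosen stick in its representative. The stick $c'$ with the same range that follows the line of the selected box belongs to that box. The lines of both boxes lie in $w^*$. If $w^*$ has level $i^*\ge i^\circ$, the common range lies within $O(2^{i^*})$ of the interval of $w^*$. By (2), $c'$ is a variant of $c$. Hence $R_1$ meets every end set.

### Step 2: a threshold cut

Compute $D$ bottom-up on the tubes with positive labels. It is zero on all others. Choose $\theta\in(0,\tau/2]$ uniformly and put
$$R_2=\{w:\ D(w)-\omega(w)<\theta\le D(w)\}.$$
This is the standard rounding of a fractional cut. A tube $w$ is chosen with probability at most $2\omega(w)/\tau$. After an expected constant number of trials, $|R_2|=O(K)$.

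The set $R_2$ blocks every $w$ with $D(w)\ge\tau/2$. Indeed, on any path from $w$, the last tube with $D\ge\theta$ belongs to $R_2$.

### Step 3: the remaining chains

Let $A=(T,I)$ be a kept atom with certificate $(u,v)$. Choose a stick of $R_1$ from each of its end sets. Within $J_A$ these cover intervals $[t^-,u']$ and $[v',t^+]$ with $u'\ge u$ and $v'\le v$. If an end set is absent, put $u'=t^-$ or $v'=t^+$, respectively. It remains to cover $\varphi_T(I')$ for each block $I'$ of $M(u',v')\subseteq M(u,v)$.

If $D(w(L_T,I'))\ge\tau/2$, then $R_2$ generates $(L_T,I')$, so its tubes cover $\varphi_T(I')$.

Otherwise (C2) gives $\omega(C(A,I'))\ge\tau/2$. Call this chain *required*. Any one of its tubes covers $\varphi_T(I')$.

We count the pairs $(w(L_T,I),I')$ that belong to required chains. A required chain is nonempty, so $I'\ne I$. Since $I'$ is a block, its parent interval has an end of $M(u',v')$ in its interior. This end is interior to $I$. It is therefore within distance 1 of $\varphi_T^{-1}(t)$, where $t\in\{u',v'\}$ is an end of the interval covered by a chosen long stick $c\in R_1$.

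By Lemma 7(b), the stick $c$ and the levels of $I$ and $I'$ determine the pair up to $O(1)$ choices. So there are $O(|R_1|h^2)=Kh^{O(1)}$ pairs.

Take one required chain for each pair and apply Lemma 9. Let $R_3$ be the result together with all variants. Two chains with the same pair use the same intervals, and their lines lie in the same tube over $I$. By (2), corresponding tubes are variants. So $R_3$ meets every required chain.

The set $R_1\cup R_2\cup R_3$ covers every kept atom, and hence all of $P$. It has size $O(K')$, and $K=O(k)$. The three steps use $nh^{O(1)}$ operations on runs and dictionaries in expectation. This proves Theorem 1. ∎

## 7. No constant ratio for general centers

We use the following known fact.

> For every constant $\gamma$ there is a constant $B$ such that this problem is NP-hard: given a hypergraph $(V,E)$ with all degrees and edge sizes between 1 and $B$, and an integer $q$, distinguish whether the minimum vertex cover has size at most $q$ or more than $\gamma q$.

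This is the set cover hardness of Lund and Yannakakis [10] and Feige [11] with constant parameters; see also Trevisan [12]. With a constant number of parallel repetitions of 3SAT-5, the label cover instance has constant degree and alphabet size. The reduction uses one set per vertex and label, and a constant-size gadget per edge. So both the set sizes and the element frequencies are bounded.

Take $\gamma=4\alpha$. We may assume $q\ge|E|/B>0$. We first construct a string and then turn it into a curve.

### The string

Color $V$ with at most $B^2$ ordered colors so that the vertices of each edge have distinct colors. Order each edge by increasing color.

For each *round* $r=1,\dots,B$, introduce letters $g_{e,r}$, $\langle_{e,r}$ and $\rangle_{e,r}$ for each $e\in E$, and a *marker* $\#_{v,r}$ for each $v\in V$. Start with empty words $\mathsf L_e^0$ and $\mathsf R_e^0$. In round $r$, define the following words.

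1. Put $\mathsf X_{e,r}=\mathsf L_e^{r-1}\,g_{e,r}\,\mathsf R_e^{r-1}$.
2. In order of increasing color, define $\mathsf U_{v,r}$. It has one constituent for each edge $e\ni v$. This is $\mathsf X_{e,r}$ if $v$ is first in $e$, and $\mathsf U_{v',r}$ if $v'$ immediately precedes $v$ in $e$. Concatenate the constituents, with $\#_{v,r}$ before, between and after them.
3. An edge $e=(v_1,\dots,v_z)$ designates nested occurrences
$$\mathsf X_{e,r}\subset\mathsf U_{v_1,r}\subset\dots\subset\mathsf U_{v_z,r}.\tag{5}$$
Define $\mathsf L_e^r$ and $\mathsf R_e^r$ by splitting at the designated occurrence of $g_{e,r}$:
$$\langle_{e,r}\ \mathsf U_{v_z,r}\ \rangle_{e,r}=\mathsf L_e^r\,g_{e,r}\,\mathsf R_e^r.$$

All these words have length at most some $\lambda$ that depends only on $B$. Put $\ell=2\lambda+1$.

The *text* is the concatenation of the words $\mathsf L_e^B\,g_{e,r}\,\mathsf R_e^B$ over all $e$ and $r$. Consecutive words are separated by $\ell+2$ copies of a new letter $\diamond$. Call the displayed occurrence of $g_{e,r}$ the *gap* $(e,r)$. Since $\mathsf L_e^r$ is a suffix of $\mathsf L_e^B$ and $\mathsf R_e^r$ is a prefix of $\mathsf R_e^B$, the nested words (5) occur around this gap.

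**Lemma 10.** *For each word $\mathsf w$ of length at most $\ell+2$ there is a pair $(v,r)$ such that every gap contained in an occurrence of $\mathsf w$ has the form $(e,r)$ with $v\in e$.*

**Proof.** We first show that $\mathsf L_e^r\,g_{e,r}$ occurs only once in the text. The word $\mathsf L_e^r$ consists of $\langle_{e,r}$, then round-$r$ markers and complete words $\mathsf X_{e',r}$, and then $\mathsf L_e^{r-1}$. The word $\mathsf R_e^r$ has the symmetric form.

Expanding the definitions, every occurrence of $\langle_{e,r}$ starts a copy of $\mathsf L_e^r$. This copy is a suffix of a copy of $\mathsf L_e^{r+1}$, or a prefix of a copy of $\mathsf X_{e,r+1}$, or it directly precedes a gap. By downward induction on $r$, it is followed by a gap or by a letter $g_{e,r'}$ with $r'>r$. This proves uniqueness. By symmetry, $g_{e,r}\mathsf R_e^r$ also occurs only once.

Suppose an occurrence of $\mathsf w$ contains a gap $(e,r)$ and extends outside the outermost word of (5). Then it contains one of these two unique words, so $\mathsf w$ occurs only once. The separators prevent it from containing a second gap, and the lemma holds.

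Otherwise, every occurrence of $\mathsf w$ that contains a gap $(e,r)$ lies within the outermost word of (5). Then $r$ is the largest round of any letter of $\mathsf w$, so $\mathsf w$ determines $r$.

If $\mathsf w$ has no round-$r$ marker, the occurrence lies within $\mathsf X_{e,r}$. Its only round-$r$ letter then determines $e$, and any $v\in e$ will do.

If $\mathsf w$ has a round-$r$ marker, let $\mathsf U_{v,r}$ be the smallest word of (5) containing the occurrence. Then $\mathsf w$ contains $\#_{v,r}$, and all other round-$r$ markers in $\mathsf w$ belong to vertices of smaller color. So $\mathsf w$ determines this vertex $v\in e$. ∎

### The curve

Number the letters $1,\dots,N$. Give letter $a$ the *tip* $(10N,10a)$, and represent it by an excursion from the origin straight to its tip and back. A tip has distance more than 7 from the excursions of all other letters. Let $P$ be the curve of the text. It has polynomial size.

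*Completeness.* Suppose there is a vertex cover of size at most $q$. Take as centers the curves of $\diamond$, of all $\mathsf L_e^B$ and $\mathsf R_e^B$, and of all $\mathsf U_{v,r}$ with $v$ in the cover. Each has at most $\ell$ vertices, and together they form a $0$-cover. Their number is at most
$$1+2|E|+Bq\le4Bq=:k.$$

*Soundness.* Let $Q$ be a center in a $1$-cover, with at most $\ell$ vertices. Label a time by $a$ if $Q$ is then within distance 1 of the tip of $a$, and by $0$ if it is within distance 1 of the origin. List the labels in order, merge equal consecutive labels, and delete the zeros. This gives a word $\mathsf w(Q)$. Every letter except possibly the first and last lies between two times labeled $0$, and $Q$ must have a vertex between those times. So $|\mathsf w(Q)|\le\ell+2$.

Now match $Q$ to a subcurve of $P$ within distance 1.

- A time labeled $a$ is matched to a point within distance 2 of the tip of an $a$-excursion.
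- Such times matched to the same excursion yield a single letter.
- Between such times matched to different excursions there is a time labeled $0$.
- Every tip visited by the subcurve is matched to a time labeled by its letter.

Hence $\mathsf w(Q)$ occurs in the text at a position that includes every letter whose tip the subcurve visits.

The tip of every gap is covered. By Lemma 10, each center yields a pair $(v,r)$, and for each round $r$ the resulting vertices form a vertex cover. If every vertex cover has size more than $4\alpha q$, there are more than $4\alpha Bq=\alpha k$ centers. This proves Theorem 2. ∎

## 8. Open problems

Two questions remain. The first is whether Theorem 1 extends to higher dimensions. Step 1 of Lemma 4 uses the fact that the measure of a tube times its length is the same on every level, which holds only in the plane. The second is whether a constant ratio is possible for $\ell=2$. Theorem 2 does not exclude this, because its $\ell$ grows with $\alpha$.
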